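# Smaller kernels for Vertex Cover above stronger lower bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kratsch gave a randomized polynomial kernel for Vertex Cover parameterized by $\ell=k-(2\,\mathrm{lp}-\mathrm{mm})$, through an instance of size $O(\ell^{48})$. We give a deterministic kernel with $\tilde O(\ell^6)$ vertices and $\tilde O(\ell^7)$ edges. We also make the parameter smaller. The bound $2\,\mathrm{lp}-\mathrm{mm}$ is the first member of a strict hierarchy $\lambda_1\le\lambda_2\le\cdots$ of polynomial-time computable lower bounds. For each fixed $\delta$, Vertex Cover has a deterministic kernel of size $\tilde O(\ell^{\delta+6})$ for $\ell=k-\lambda_\delta$. Size $O(\ell^{\delta+2-\varepsilon})$ is impossible unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.

## 1. Introduction

Write $\mathrm{vc}(G)$, $\mathrm{lp}(G)$, $\mathrm{mm}(G)$ and $\alpha(G)$ for the vertex cover, fractional vertex cover, matching and independence numbers of a graph $G$. Write $|G|$ for its number of vertices. Vertex Cover asks whether $\mathrm{vc}(G)\le k$. The notation $\tilde O(\ell^c)$ means $O((\ell+2)^c\log^{O(1)}(\ell+2))$.

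### Previous results

- Kratsch and Wahlström [KW] gave a randomized polynomial kernel for the parameter $p=k-\mathrm{lp}$. It uses their kernel for Almost 2-SAT, which has $O(p^6)$ variables and size $O(p^{12})$.
- Garg and Philip [GP] proved fixed-parameter tractability for the smaller parameter $\ell=k-(2\,\mathrm{lp}-\mathrm{mm})$. Kratsch [Kr] gave a randomized polynomial kernel for it by reducing to $p=O(\ell^4)$. This gives $O(\ell^{24})$ variables and size $O(\ell^{48})$, before translation back to Vertex Cover. He asked about smaller kernels and deterministic ones.
- Koana and Kumabe [KK] recently derandomized the underlying matroid tools and the Almost 2-SAT kernel. Their tools can be substituted into Kratsch's proof, so determinism by itself should be credited to them. The substitution improves neither the parameter nor the size.
- Hols and Kratsch [HK] gave randomized polynomial kernels parameterized by the size of a given set $A$ such that $\mathrm{vc}-\mathrm{lp}$ is bounded on each component of $G-A$. Hols, Kratsch and Pieterse [HKP] extended this to the case where $G-A$ has bounded elimination distance to graphs with $\mathrm{vc}=\mathrm{lp}$.

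### New results

For $A\subseteq V(G)$, let $J(A)$ be the set of isolated vertices of $G-A$. Let $\nu(A)$ be the size of a maximum matching between $A$ and $J(A)$. For an integer $\delta\ge1$ put

$$
f_\delta(C)=\min\{\mathrm{vc}(C),\lfloor \mathrm{lp}(C)+\delta/2\rfloor\},\qquad
\lambda_\delta(G,A)=\nu(A)+\sum_C f_\delta(C).
$$

The sum is over the *nontrivial* components of $G-A$, meaning those with at least two vertices. These are disjoint from $A\cup J(A)$, so

$$
\lambda_\delta(G,A)\le \nu(A)+\mathrm{vc}(G-A)\le \mathrm{vc}(G).\tag{1}
$$

**Theorem 1.** Fix $\delta\ge1$. Given $G$, $k$ and any $A\subseteq V(G)$, one can compute in deterministic polynomial time an equivalent Vertex Cover instance with $\tilde O(\ell^{\delta+5})$ vertices and $\tilde O(\ell^{\delta+6})$ edges, where $\ell=k-\lambda_\delta(G,A)$.

The size of $A$ is unrestricted, and there is a canonical choice. Call a vertex *exposable* if some maximum matching misses it. The *Gallai–Edmonds set* $A_G$ consists of the non-exposable vertices that have an exposable neighbour. Put $\lambda_\delta(G)=\lambda_\delta(G,A_G)$.

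**Theorem 2.**

1. For fixed $\delta$, the bound $\lambda_\delta(G)$ is computable in polynomial time, and
$$2\,\mathrm{lp}(G)-\mathrm{mm}(G)=\lambda_1(G)\le\lambda_2(G)\le\cdots\le\mathrm{vc}(G).$$
2. For each $\delta\ge2$, there are connected graphs with $\mathrm{vc}-\lambda_\delta=1$ and with $\mathrm{vc}-\lambda_{\delta-1}$ arbitrarily large.
3. For $\delta\ge1$ and $\varepsilon>0$, there is no kernel of bit size $O(\ell^{\delta+2-\varepsilon})$ for $\ell=k-\lambda_\delta(G)$, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.

Thus every $\delta\ge2$ gives a polynomial kernel for a strictly smaller parameter than Kratsch's. At every level the exponent is optimal up to an additive 4. The case $\delta=1$ reads as follows.

**Corollary 3.** Vertex Cover parameterized by $\ell=k-(2\,\mathrm{lp}-\mathrm{mm})$ has a deterministic kernel with $\tilde O(\ell^6)$ vertices and $\tilde O(\ell^7)$ edges.

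We also obtain kernels of size $\tilde O(p^5)$ for Vertex Cover above LP and for Almost 2-SAT (Corollary 12). Theorem 13 strengthens the result of [HKP] by replacing $|A|$ with the excess of $k$ over the middle term of (1).

### Method

We use the pair-cut formulation and the cut-covering argument of [KW], the selection algorithm of [KK], and Kratsch's idea of marking components in rounds. Three new steps give the smaller size.

- An exchange argument shows that logarithmically many marking rounds suffice, where [Kr] uses $\ell+1$.
- The surviving components are not absorbed into the parameter. Each cut that must be examined involves only $\tilde O(\ell)$ of them, so the kernel size is linear in their number.
- A further rule bounds all in-degrees in the pair-cut instance by $\tilde O(\ell)$.

## 2. Tools

### 2.1 Graphs

We use the following standard results.

**(NT)** [NT] An optimal fractional vertex cover with values in $\{0,\frac12,1\}$ can be found in polynomial time. If its level sets are $V_0,V_{1/2},V_1$, then $N(V_0)\subseteq V_1$ and $V_1$ can be matched into $V_0$. Passing to $G[V_{1/2}]$ lowers both $\mathrm{vc}$ and $\mathrm{lp}$ by exactly $|V_1|$.

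**(GE)** [LP, Theorem 3.2.1] The set $A_G$ is computable in polynomial time. Each odd component $C$ of $G-A_G$ is factor-critical: $C-v$ has a perfect matching for every $v\in V(C)$. Every maximum matching is perfect on each even component, misses exactly one vertex within each odd component, and matches $A_G$ into distinct odd components.

**(FPT)** [LNRRS] A vertex cover of size at most $k$ can be found, if one exists, in time $2^{O(k-\mathrm{lp}(G))}|G|^{O(1)}$.

Suppose $\mathrm{lp}(G)=|G|/2$. Then every independent set $Q$ has $|N(Q)|\ge|Q|$. Otherwise the weights $0$ on $Q$, $1$ on $N(Q)$ and $\frac12$ elsewhere would cost less than $|G|/2$. By Hall's theorem, every independent set of such a graph can be matched into its complement.

A set $Y\subseteq V(C)$ is *blocking* in $C$ if $\alpha(C-Y)<\alpha(C)$. The next bound is essentially from [HK] and extends a lemma of [Kr]. We give a short proof in the style of Hajnal's lemma on maximum independent sets.

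**Lemma 4.** Every minimal blocking set $Y$ of $C$ satisfies $|Y|\le2(\mathrm{vc}(C)-\mathrm{lp}(C))+2$.

*Proof.* Let $Y=\{y_1,\dots,y_m\}$ with $m\ge2$, and let $\alpha=\alpha(C)$. By minimality there are maximum independent sets $I_j$ with $I_j\cap Y=\{y_j\}$. Let $X_j$ be the intersection and $U_j$ the union of $I_1,\dots,I_j$. No edge joins $X_j$ to $U_j$, and $|X_2|+|U_2|=2\alpha$.

For $j\ge3$, the set $X_{j-1}\cup(I_j\cap U_{j-1})$ is independent and avoids $Y$. Its size, which is $|X_{j-1}\setminus I_j|+\alpha-|I_j\setminus U_{j-1}|$, is therefore less than $\alpha$. So $|X_j|+|U_j|$ increases strictly with $j$, and $|X_m|+|U_m|\ge2\alpha+m-2$.

The weights $0$ on $X_m$, $\frac12$ on $U_m\setminus X_m$ and $1$ elsewhere form a fractional vertex cover. Hence $2\,\mathrm{lp}(C)\le2|C|-|X_m|-|U_m|\le2\,\mathrm{vc}(C)-m+2$. ∎

The following approximation uses standard region growing. It is proved in the appendix.

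**Lemma 5.** Let $\mathrm{lp}(H)=|H|/2$ and $x=|H|-2\alpha(H)$. In deterministic polynomial time one can find an independent set $I$ of $H$ with $|H|-2|I|=O(x\log^2(x+2))$.

### 2.2 Cuts and gammoids

Let $D$ be a digraph with a set $S$ of *sources*. For $Z\subseteq V(D)$, let $R(Z)$ be the set of vertices reachable from $S\setminus Z$ in $D-Z$. Say that $Z$ *separates* $B$ if $B\cap R(Z)=\emptyset$. A separator may meet $S$ and $B$.

Let $\kappa(B)$ be the minimum size of a separator of $B$. By Menger's theorem, this is the maximum number of vertex-disjoint paths from $S$ to $B$. The function $\kappa$ is the rank function of a matroid, the *gammoid* of $(D,S)$. Restrictions of such matroids are also called gammoids. We call the independent sets of this matroid *linked*, and write $\mathrm{cl}$ for matroid closure.

The truncation of a gammoid to rank $r$ is again a gammoid: take $r$ new vertices as the sources, with arcs to all of $S$.

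Call $Z$ *closest* if $Z$ is linked and $Z+v$ is linked for every $v\in R(Z)$.

**Lemma 6** (cf. [KW]).

(a) If $v\notin R(Z)$, then $v\in\mathrm{cl}(Z)$.

(b) For every $Z$ there is a closest set $Z'$ with $|Z'|\le|Z|$ and $R(Z')\subseteq R(Z)$.

*Proof.* If $X$ separates $Z$, then $R(X)\subseteq R(Z)$. Indeed, a path from $S$ that avoids $X$ stays in $R(X)$ and so avoids $Z$. In (a), every separator of $Z$ therefore separates $Z+v$, which gives $\kappa(Z+v)=\kappa(Z)$.

For (b), choose $Z'$ with $R(Z')\subseteq R(Z)$, minimizing first $|Z'|$ and then $|R(Z')|$. A separator of $Z'$ with fewer than $|Z'|$ vertices would contradict this choice. So would a separator of $Z'+v$ with at most $|Z'|$ vertices, for $v\in R(Z')$. ∎

We use one result of Koana and Kumabe.

**(REP)** [KK, Corollary 1.4] Given a gammoid by a digraph, and a rational $\varepsilon>0$, one can deterministically compute a prime field, an integer $\theta\ge1$, and a subspace $E_e$ of dimension at most $\theta$ for each element $e$, such that

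$$\Big|\theta^{-1}\dim\sum_{e\in X}E_e-\operatorname{rank}(X)\Big|\le\varepsilon\quad\text{for every set }X.$$

The running time and the field size are polynomial in the input size and $1/\varepsilon$.

Let $M_1,\dots,M_q$ be matroids. A tuple $(e_1,\dots,e_q)$ is *free* for a *query* $(X_1,\dots,X_q)$ if $e_i\notin\mathrm{cl}_{M_i}(X_i)$ for every $i$. The next lemma is the selection algorithm of [KK]. Its version with unequal ranks also appears in [VMC, Lemma A.1]. We repeat the proof because we need the algorithm to work online.

**Lemma 7.** Fix $q$. Let $M_1,\dots,M_q$ be gammoids of ranks at most $r_1,\dots,r_q$. There is a deterministic polynomial-time algorithm that receives tuples one at a time and immediately accepts or rejects each. It accepts at most $2\prod_i(r_i+1)$ tuples. For every query, it accepts the first received tuple that is free for that query.

*Proof.* Let $m=2\prod_i(r_i+1)$. Apply (REP) to the direct sum of the $M_i$, which is a gammoid, with $\varepsilon=1/(4(q+m))$. Give a tuple the space $E_{e_1}\otimes\cdots\otimes E_{e_q}$. Accept the tuple if adding its space to the sum of the previously accepted spaces raises the dimension by at least $\theta^q/2$. All these spaces lie in a space of dimension at most $\theta^q\prod_i(r_i+1)$, so at most $m$ tuples are accepted.

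Fix a query. Let $\pi_i$ be the quotient map by $\sum_{e\in X_i}E_e$, and let $\pi=\pi_1\otimes\cdots\otimes\pi_q$. The dimension of $\pi_i(E_e)$ is at most $2\varepsilon\theta$ if $e\in\mathrm{cl}(X_i)$, and at least $(1-2\varepsilon)\theta$ otherwise. So under $\pi$, the space of a free tuple has an image of dimension at least $(1-2q\varepsilon)\theta^q$. Any other tuple has an image of dimension at most $2\varepsilon\theta^q$.

The first free tuple therefore raises the dimension of the image of the sum by at least $(1-2q\varepsilon-2m\varepsilon)\theta^q=\theta^q/2$. It raises the dimension of the sum itself by at least as much, so it is accepted. ∎

**Lemma 8.** Fix $q$. Given $(D,S)$ and $r\ge1$, there is such an online algorithm for nonempty vertex sets of size at most $q$ that accepts $O(r^q)$ sets. For every closest $Z$ with $|Z|<r$, if $R(Z)$ contains a received set, then it contains an accepted set.

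*Proof.* Apply Lemma 7 to $q$ copies of the gammoid truncated to rank $r$. Write each set as a $q$-tuple, repeating elements if necessary. By Lemma 6(a) and the definition of closest, the tuple is free for $(Z,\dots,Z)$ exactly when the set lies in $R(Z)$. ∎

### 2.3 Pair cuts

A *pair-cut instance* $(D,S,P)$ consists of a digraph $D$, sources $S$ with no entering arcs, and a family $P$ of two-element vertex sets, called pairs. A set $Z$ is *feasible* if $R(Z)$ contains no pair. Let $\mathrm{opt}$ be the minimum size of a feasible set.

Let $I$ be an independent set of a graph $G$, and fix a matching of all of $I$ into $W=V(G)\setminus I$. Define a pair-cut instance on $W$ as follows:

- $S$ is the set of unmatched vertices of $W$.
- For $v\in W\setminus S$ with partner $\bar v\in I$, there is an arc $u\to v$ for every neighbour $u\ne v$ of $\bar v$.
- $P=E(G[W])$.

Conversely, every pair-cut instance arises in this way. The graph has vertices $V(D)\cup\{\bar v:v\notin S\}$. Its edges are the pairs, the edges $v\bar v$, and an edge $u\bar v$ for each arc $u\to v$.

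**Lemma 9.** For every feasible $Z$ there is an independent set $Q$ of $G$ with $|Q|=|W|-|Z|$ and $Q\cap W=R(Z)$. For every independent set $Q$ there is a feasible $Z$ with $|Z|=|W|-|Q|$ and $R(Z)\subseteq Q$. In particular, $\mathrm{vc}(G)=|I|+\mathrm{opt}$.

*Proof.* Given $Z$, take $Q=R(Z)\cup\{\bar v:v\in W\setminus(Z\cup R(Z))\}$. This is well defined because $S\subseteq Z\cup R(Z)$. An edge $u\bar v$ inside $Q$ would give an arc from $R(Z)$ to a vertex outside $Z\cup R(Z)$, which is impossible. So $Q$ is independent.

Given $Q$, let $Z$ consist of those $v\in W$ such that $Q$ contains neither $v$ nor a partner of $v$. Then $|Z|=|W|-|Q|$ and $S\setminus Z\subseteq Q$. If $u\in Q$, $u\to v$ and $v\notin Z$, then $\bar v\notin Q$, so $v\in Q$. Hence $R(Z)\subseteq Q$, and $Z$ is feasible. ∎

## 3. Reducing the number of components

**Lemma 10.** Fix $\beta$. Let $I_0$ and $K$ be disjoint vertex sets of $G$ such that $I_0$ is independent, $N(I_0)\subseteq K$, and $I_0$ can be matched into $K$. Let $\mathcal C$ be the set of components of $G-(I_0\cup K)$. Suppose that their minimal blocking sets are given and have size at most $\beta$. Let $L\ge0$ be an integer.

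In deterministic time polynomial in $|G|+L$, one can find $\mathcal C'\subseteq\mathcal C$ with $|\mathcal C'|=O((L+1)^\beta\log(L+2))$ such that

$$
\mathrm{vc}(G)\le|I_0|+\sum_{C\in\mathcal C}\mathrm{vc}(C)+L
\iff
\mathrm{vc}(G')\le|I_0|+\sum_{C\in\mathcal C'}\mathrm{vc}(C)+L .
$$

Here $G'$ is obtained from $G$ by deleting the components in $\mathcal C\setminus\mathcal C'$.

*Proof.* Form the pair-cut instance on $K$ from $G[I_0\cup K]$ and $I_0$. For $Z\subseteq K$ define

$$
\mathrm{loss}_C(Z)=\alpha(C)-\alpha\big(C-N_G(R(Z))\big),\qquad
c(Z)=|Z|+\sum_{C\in\mathcal C}\mathrm{loss}_C(Z).
$$

Shrinking $R(Z)$ preserves feasibility and increases no loss. Since $I_0$ has no neighbour in any component, Lemma 9 gives

$$
\mathrm{vc}(G)=|I_0|+\sum_{C\in\mathcal C}\mathrm{vc}(C)+\min_{Z\text{ feasible}}c(Z).
$$

The same formula holds for $G'$, with a cost $c'$ that sums over $\mathcal C'$ only. We must choose $\mathcal C'$ so that $\min c\le L$ if and only if $\min c'\le L$.

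A *clause* of $C$ is a set $F\subseteq K$ with $|F|\le\beta$ such that $N_G(F)\cap V(C)$ is blocking in $C$. Clauses are nonempty and can be listed in polynomial time. By the bound on minimal blocking sets, $\mathrm{loss}_C(Z)>0$ if and only if $R(Z)$ contains a clause of $C$.

*Marking.* Perform $\rho=\lceil\log_2(L+2)\rceil$ rounds. In each round, start a fresh run of Lemma 8 with $q=\beta$ and $r=L+1$, and go through the unmarked components. For each one, submit its clauses until one is accepted or none is left. If a clause is accepted, mark the component and call that clause its *private clause*.

Let $\mathcal C'$ be the set of marked components. It has the claimed size. A component that is still unmarked after round $i$ had all its clauses submitted in that round. Lemma 8 therefore gives the following.

(∗) Suppose $Z$ is closest, $|Z|\le L$, and $R(Z)$ contains no private clause from round $i$. Then every component still unmarked after round $i$ has loss zero.

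*Correctness.* Clearly $c'\le c$. Conversely, let $Z$ be feasible with $c'(Z)\le L$. Let $a_i$ be the number of components marked in round $i$ whose private clause lies in $R(Z)$. Each of them has positive loss, so $|Z|+\sum_i a_i\le L$.

There is an index $i$ with

$$a_i\le\sum_{j>i}a_j.\tag{2}$$

Otherwise the tail sums $\sigma_i=\sum_{j\ge i}a_j$ would satisfy $\sigma_i\ge2\sigma_{i+1}+1$ for all $i\le\rho$, and so $\sigma_1\ge2^\rho-1>L$.

Add to $Z$ one vertex from each of the private clauses counted by $a_i$, and apply Lemma 6(b). This gives a closest feasible set $Z'$ with $|Z'|\le|Z|+a_i\le L$ and $R(Z')\subseteq R(Z)$. Moreover, $R(Z')$ contains no private clause from round $i$.

By (∗), all components marked after round $i$, and all components never marked, have loss zero under $Z'$. The former contributed at least $\sum_{j>i}a_j$ to $c'(Z)$. No other loss has increased. By (2),

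$$c(Z')\le c'(Z)+a_i-\sum_{j>i}a_j\le L.\qquad∎$$

## 4. Pair-cut instances with blocks

**Lemma 11.** Fix $\delta$. Let $(D,S,P)$ be a pair-cut instance whose vertices are partitioned into a *core* $K$ and *blocks* $W_1,\dots,W_t$. Suppose that:

1. no arc leaves a block, and no pair meets two different blocks;
2. $s_i:=|S\cap W_i|\le\delta$ for each $i$;
3. the instance induced on $W_i$ has optimum $s_i$.

Let $L\ge0$ be an integer, and put $b=L+\sum_i s_i$ and $r=L+1$. In deterministic time polynomial in $|D|+L$, the question whether $\mathrm{opt}\le b$ reduces to a Vertex Cover instance with $O(r^3(r+t))$ vertices and $O(r^4(r+t))$ edges.

*Proof.* We reduce the sources, the pairs, the vertices and the arcs, in this order.

**Step 1: sources.** Add $r$ new vertices to the core, with arcs to all old core sources. Make the new vertices the only core sources.

A set that was feasible remains feasible. Conversely, let $Z$ be feasible in the new instance with $|Z|\le b$. By condition 3, it has at least $s_i$ vertices in each $W_i$, so it has at most $L$ vertices in the core. Some new source therefore survives and reaches every old core source outside $Z$. Hence the old vertices of $Z$ form a feasible set of the old instance.

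The remaining steps preserve $\mathrm{opt}$ exactly and do not use condition 3. Call a union $U$ of the core and $j$ blocks a *region*. No arc enters $U$, and $U$ contains at most $r+\delta j$ sources.

**Step 2: pairs.** Split the blocks into $\max\{1,\lceil t/r\rceil\}$ batches of at most $r$ blocks. Each batch together with the core forms a region $U$ with at most $(\delta+1)r$ sources. Apply Lemma 8 to $D[U]$ and all pairs inside $U$, with $q=2$ and rank parameter $(\delta+1)r+1$. Keep the pairs that are accepted for at least one batch. There are $O(r^2(1+t/r))=O(r(r+t))$ of them.

Let $Z$ be an optimal solution for the kept pairs. By Lemma 6(b) we may assume that $Z$ is closest. Suppose that $R(Z)$ contains an original pair. This pair lies in the region $U$ of some batch.

Since no arc enters $U$, the set $Z\cap U$ is closest in $D[U]$, and its reachable set there is $R(Z)\cap U$. It is linked, so it has at most $(\delta+1)r$ vertices. By Lemma 8, $R(Z)$ contains a kept pair, a contradiction. So $\mathrm{opt}$ is unchanged.

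**Step 3: vertices.** Let $T$ consist of the sources and the vertices of the kept pairs. Then $|T|=O(r(r+t))$, and

$$\mathrm{opt}=\min\{\kappa(B):B\subseteq T\text{ meets every pair}\}.$$

Indeed, a separator of such a set $B$ is feasible, and a feasible $Z$ separates $T\setminus R(Z)$.

Call $v\notin T$ *essential for* $B\subseteq T$ if it belongs to every minimum separator of $B$. To *bypass* $v$, add arcs from all its in-neighbours to all its out-neighbours, omitting loops, and delete $v$. The separators of $B$ after bypassing are exactly the old separators that avoid $v$. Bypassing a vertex that is essential for no $B$ therefore preserves $\mathrm{opt}$. It creates no arc that leaves a block or enters a source.

Let $D^v$ be $D$ with an added twin $v^*$ of $v$. The twin has the same in- and out-neighbours as $v$ and is placed in the same part of the partition. Then

$$v\text{ is essential for }B\iff\kappa_{D^v}(B)>\kappa_D(B).\tag{3}$$

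To see this, note first that a minimum separator avoiding $v$ also separates $B$ in $D^v$. Conversely, suppose $Y$ separates $B$ in $D^v$ and $|Y|=\kappa_D(B)$. Since $Y-v^*$ separates $B$ in $D$, we have $v^*\notin Y$. A path through $v$ can be rerouted through $v^*$, so $Y-v$ also separates $B$ in $D$. Thus $v$ is not essential.

Put $h=r+\delta(r+1)$.

*Claim A. If $v$ is essential for $B$, then it is essential for some $B'\subseteq B$ with $\kappa(B')\le h$.*

Take a maximum family of disjoint paths from $S$ to $B$ in $D^v$. A path that meets the core starts in the core. So there are at most $r$ such paths, and each meets at most one block. Let $U$ be the region formed by the core, these blocks, and the block containing $v$, if there is one. Every path of the family lies inside $U+v^*$ or is disjoint from it.

Set $B'=B\cap U$. Then $\kappa_D(B')\le|S\cap U|\le h$. Suppose $\kappa_D(B')=\kappa_{D^v}(B')$. We could then replace the paths inside $U+v^*$ by equally many disjoint paths to $B'$ in $D$. These lie in $U$, so they avoid the other paths. This gives $\kappa_D(B)\ge\kappa_{D^v}(B)$, contrary to (3). Hence $v$ is essential for $B'$, again by (3). This proves Claim A.

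*Claim B. One can compute a set of $O(h^2|T|)$ vertices that contains every essential vertex.*

This is the cut-covering argument of [KW], which Claim A lets us run with rank $O(h)$. A *sink copy* $u'$ of a vertex $u$ has the same in-neighbours as $u$ and no out-neighbours. Define three gammoids:

- $M_1$: add to $D$ a sink copy of each $u\notin T$, use the sources $S$, and truncate to rank $h+1$.
- $M_2$: reverse $D$, then add a sink copy of each $u\notin T$, and use the sources $T$.
- $M_3$: the uniform matroid on $V(D)$ whose independent sets are those of size at most $h$.

Submit the tuples $(u',u',u)$ for all $u\notin T$ to Lemma 7. It accepts $O(h^2|T|)$ of them. We show that it accepts the tuple of every essential vertex $v$.

By Claim A, $v$ is essential for a set $B$ with a minimum separator $Z$ of size at most $h$. Enlarge $B$ to $T\setminus R(Z)$. Then $Z$ is still a minimum separator and $v$ is still essential. Consider the query

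$$X_1=Z,\qquad X_2=Z\cup(T\setminus B),\qquad X_3=Z-v.$$

By (3), there are $|Z|+1$ disjoint paths from $S$ to $B$ in $D^v$. Each contains exactly one vertex of the separator $Z+v^*$. Split each path at that vertex.

The initial segments show that $Z+v'$ is independent in $M_1$. The final segments avoid $R(Z)$, since otherwise a vertex of $B$ would be reachable in $D-Z$. In particular they avoid $T\setminus B$. Reversing them and adding one-vertex paths on $T\setminus B$ shows that $X_2+v'$ is independent in $M_2$. Finally, $Z$ is independent in $M_3$. So the tuple of $v$ is free.

No tuple of a vertex $u\ne v$ is free:

- If $u\in Z$, then $u\in X_3$.
- If $u\notin Z\cup R(Z)$, then $u'\in\mathrm{cl}_{M_1}(X_1)$ by Lemma 6(a).
- If $u\in R(Z)$, then every walk from $u$ to $T$ in $D$ meets $Z$ or ends in $T\setminus B$. So $u'\in\mathrm{cl}_{M_2}(X_2)$ by Lemma 6(a).

Hence the tuple of $v$ is accepted. This proves Claim B.

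While some vertex outside $T$ is missing from the set of Claim B, bypass one such vertex and recompute the set. At the end, $|D|=O(h^2|T|)=O(r^3(r+t))$.

**Step 4: arcs.** Process the vertices $v\notin S$ one at a time. In the gammoid of $(D-v,S)$, find by maximum flow a basis $F$ of the set of in-neighbours of $v$. These in-neighbours lie in a region with at most one block, so $|F|\le r+\delta$. Delete all arcs into $v$ except those from $F$, and call the result $D'$.

Deleting arcs cannot increase $\mathrm{opt}$. For the converse, let $Z$ be a closest optimal solution in $D'$, with reachable set $R'$. We show that its reachable set in $D$ is also $R'$. This is clear if $v\in Z\cup R'$, so assume otherwise.

Then $F\cap R'=\emptyset$. By Lemma 6(a), $F\subseteq\mathrm{cl}(Z)$ in the gammoid of $D-v=D'-v$. Since $F$ is a basis, every original in-neighbour $u$ of $v$ lies in this closure. If such a vertex $u$ were in $R'$, then $Z+u$ would be linked in $D'$. The linking paths lie in $Z\cup R'$ and so avoid $v$. This contradicts $u\in\mathrm{cl}(Z)$. So no deleted arc starts in $R'$, as required.

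All in-degrees are now at most $r+\delta$. Convert the instance into a graph as in Section 2.3, with budget $|V(D)\setminus S|+b$. By Lemma 9 the result is equivalent. It has at most $2|D|$ vertices and at most $(r+\delta+1)|D|+|P|$ edges. ∎

## 5. Proof of Theorem 1

We may assume $k<|G|$. By (1), we reject whenever $\ell<0$. We first make two normalizations, neither of which increases $\ell$.

**(N1) Every nontrivial component $C$ of $G-A$ has $\mathrm{lp}(C)=|C|/2$.**

Apply (NT) to a nontrivial component $C$, with level sets $C_0,C_{1/2},C_1$, and move $C_1$ into $A$. The vertices of $C_0$ become isolated, so $\nu(A)$ increases by at least $|C_1|$. Each component $C'$ of $G[C_{1/2}]$ has $\mathrm{lp}(C')=|C'|/2$. We have

$$f_\delta(C)=|C_1|+f_\delta(G[C_{1/2}])\le|C_1|+\sum_{C'}f_\delta(C').$$

The inequality is clear if $f_\delta(C')=\mathrm{vc}(C')$ for every $C'$. Otherwise one summand equals $\lfloor\mathrm{lp}(C')+\delta/2\rfloor$. Every other summand is an integer that is at least the corresponding $\mathrm{lp}$ value, because $\delta\ge1$ and $\mathrm{lp}$ is half-integral. The sum is then at least $\lfloor\mathrm{lp}(G[C_{1/2}])+\delta/2\rfloor$. Thus $\lambda_\delta(G,A)$ does not decrease.

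**(N2) The set $J=J(A)$ can be matched into $A$.**

Take a maximum matching between $A$ and $J$. Let $J'$ be the set of vertices of $J$ that are reachable by alternating paths from unmatched vertices of $J$. Then $N(J')$ is matched into $J'$. Deleting $J'\cup N(J')$ lowers both $\mathrm{vc}(G)$ and $\nu(A)$ by $|N(J')|$. Lower $k$ by the same amount. The nontrivial components are unchanged, and now $\nu(A)=|J|$.

**Good and bad components.** Call a nontrivial component $C$ *good* if $|C|-2\alpha(C)\le\delta$, and *bad* otherwise. By (N1), $C$ is good exactly when $\mathrm{vc}(C)-\mathrm{lp}(C)\le\delta/2$, that is, when $f_\delta(C)=\mathrm{vc}(C)$.

Using (FPT), recognize the good components and compute a maximum independent set $I_C$ in each. By Lemma 4, their minimal blocking sets have size at most $\delta+2$. These sets can be listed using (FPT), because deleting a vertex increases $\mathrm{vc}-\mathrm{lp}$ by at most one.

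Let $H$ be the union of the bad components. For a bad $C$, put $e_C=\mathrm{vc}(C)-f_\delta(C)\ge1$. Then

$$|C|-2\alpha(C)=2\,\mathrm{vc}(C)-|C|\le\delta+2e_C\le(\delta+2)e_C.$$

In a yes-instance, (1) gives $\sum e_C\le\ell$, so $|H|-2\alpha(H)\le(\delta+2)\ell$. Compute an independent set $I_H$ of $H$ by Lemma 5. Reject if $|H|-2|I_H|$ exceeds the guarantee of that lemma for $x=(\delta+2)\ell$. Otherwise $|H|-2|I_H|=\tilde O(\ell)$.

**Reducing the components.** Set

$$I_0=J\cup I_H,\qquad K=A\cup(V(H)\setminus I_H),\qquad L=k-|I_0|-\sum_{C\text{ good}}\mathrm{vc}(C).$$

The set $I_0$ is independent and $N(I_0)\subseteq K$. By (N1) and (N2), it can be matched into $K$. We have $L=\ell+\sum_{C\text{ bad}}f_\delta(C)-|I_H|$ and

$$|I_H|\le|H|/2\le\sum_{C\text{ bad}}f_\delta(C)\le\mathrm{vc}(H)\le|H|-|I_H|.$$

Hence $0\le L\le\ell+|H|-2|I_H|=\tilde O(\ell)$.

Apply Lemma 10 with $\beta=\delta+2$. It leaves a graph $G'$ with $t=\tilde O(\ell^{\delta+2})$ good components. The equivalent question is whether $\mathrm{vc}(G')\le|I_0|+\sum_C\mathrm{vc}(C)+L$, where $C$ now ranges over these $t$ components.

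**Reducing the rest.** By (N1), each $I_C$ can be matched into $W_C=V(C)\setminus I_C$. Use these matchings and the matching of $I_0$ into $K$ to form the pair-cut instance of $G'$ for the independent set $I=I_0\cup\bigcup_C I_C$. Take $K$ as the core and the sets $W_C$ as the blocks. The conditions of Lemma 11 hold:

1. We have $N(I_0)\subseteq K$ and $N(I_C)\subseteq K\cup W_C$, so no arc leaves a block. Distinct components are nonadjacent, so no pair meets two blocks.
2. The block $W_C$ has $s_C=|C|-2\alpha(C)\le\delta$ sources.
3. By Lemma 9 applied to $C$, the instance induced on $W_C$ has optimum $\mathrm{vc}(C)-|I_C|=s_C$.

By Lemma 9, our question is whether $\mathrm{opt}\le L+\sum_C s_C$. With $r=L+1$, Lemma 11 gives an equivalent instance with $O(r^3(r+t))=\tilde O(\ell^{\delta+5})$ vertices and $O(r^4(r+t))=\tilde O(\ell^{\delta+6})$ edges. Its budget, and hence its parameter, may be capped at its number of vertices. ∎

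**Corollary 12.** Vertex Cover parameterized by $p=k-\mathrm{lp}(G)$ has a deterministic kernel with $\tilde O(p^4)$ vertices and $\tilde O(p^5)$ edges. Almost 2-SAT with deletion budget $p$ has a deterministic kernel with $\tilde O(p^4)$ variables and $\tilde O(p^5)$ clauses.

The variable bound is what the method of [KW] gives with a polylogarithmic approximation. The clause bound comes from Step 4.

*Proof.* By (NT), assume $\mathrm{lp}(G)=|G|/2$. A yes-instance has $|G|-2\alpha(G)\le2p$. So Lemma 5 lets us either reject or find an independent set $I$ with $0\le L:=k-|I|=\tilde O(p)$. Apply Lemmas 9 and 11 with no blocks.

Almost 2-SAT reduces to Vertex Cover above $\mathrm{mm}$ with the same parameter [RRS], and $\mathrm{mm}\le\mathrm{lp}$. To translate a kernel $(G',k')$ back, fix a maximum matching $M$ of $G'$. Use the clauses $(x_u\lor x_v)$ for all edges $uv$, $(\neg x_u\lor\neg x_v)$ for $uv\in M$, and $(\neg x_v)$ for unmatched $v$.

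Setting a variable to true in order to repair an edge clause violates at most one new clause. So some optimal assignment is a vertex cover, and the minimum number of violated clauses is $\mathrm{vc}(G')-|M|$. Use the budget $k'-|M|$. ∎

## 6. Proof of Theorem 2

**Part 1.** Computability follows from (GE) and (FPT). The inequalities follow from the definition and (1). It remains to identify $\lambda_1$.

Put $n=|G|$, $A=A_G$, $J=J(A)$ and $\nu=\nu(A)$. Let $o$ be the number of nontrivial odd components of $G-A$.

Every nontrivial component $C$ has $\mathrm{lp}(C)=|C|/2$. An even component has a perfect matching. In an odd one, any fractional cover gives some vertex weight at least $\frac12$, and the other vertices have a perfect matching. Hence $f_1(C)=\lceil|C|/2\rceil$. Together with (GE), this gives

$$\lambda_1(G)=\nu+\tfrac12(n-|A|-|J|+o),\qquad \mathrm{mm}(G)=\tfrac12(n+|A|-|J|-o).$$

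So it suffices to show that $2\,\mathrm{lp}(G)=n-|J|+\nu$.

By the deficiency form of Hall's theorem, some $J'\subseteq J$ has $|J'|-|N(J')|=|J|-\nu$. The weights $0$ on $J'$, $1$ on $N(J')$ and $\frac12$ elsewhere prove "$\le$".

For "$\ge$", augment a maximum matching between $A$ and $J$ to a maximum matching $M$ of $G$. It misses at most $|J|-\nu$ vertices of $J$. By (GE), every other missed vertex lies in a nontrivial odd component that no edge of $M$ leaves. These components and the remaining edges of $M$ are disjoint and cover at least $n-|J|+\nu$ vertices. Each of them has $\mathrm{lp}$ equal to half its order, which proves the inequality.

**Parts 2 and 3.** We use the standard clique gadget for hitting sets (see [HK, HKP]), and add triangles to control $A_G$.

Let $q=\delta+2$. Take a $q$-uniform hypergraph with vertex set $A$, where $|A|=n$, with $m$ edges and minimum hitting set size $\tau$. Build $G$ from the independent set $A$ as follows:

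- For each hyperedge, add a clique $K_q$ and join it to the hyperedge by a perfect matching.
- For each $a\in A$, add two triangles and join each to $a$ by one edge.

Match every $a\in A$ into one of its triangles, and complete the matching optimally within the components of $G-A$. The number of missed vertices is the number of odd components of $G-A$ minus $|A|$. No matching misses fewer vertices of the odd components. So this matching is maximum, and every maximum matching covers $A$ and all even components.

By varying the choices, we can miss any given vertex of an odd component. Hence $A_G=A$ and $J(A)=\emptyset$. It follows that

$$\lambda_\delta(G)=4n+(q-1)m,\qquad\text{and}\qquad \lambda_{\delta-1}(G)=\lambda_\delta(G)-m\quad\text{if }\delta\ge2.$$

We claim that $\mathrm{vc}(G)=\lambda_\delta(G)+\tau$. A hitting set extends to a vertex cover by adding two vertices per attached triangle and $q-1$ vertices per hyperedge clique. Conversely, let $X$ be a vertex cover. Take $X\cap A$ and add one element of each hyperedge whose clique lies entirely in $X$. This is a hitting set of size at most $|X|-\lambda_\delta(G)$.

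For Part 2, take $m$ hyperedges that cover $A$ and share an element. Then $G$ is connected, $\mathrm{vc}-\lambda_\delta=1$ and $\mathrm{vc}-\lambda_{\delta-1}=m+1$.

For Part 3, the question whether $\tau\le\ell$, with $\ell\le n$, becomes a Vertex Cover instance with parameter $\ell$. Dell and van Melkebeek [DM] proved that $q$-uniform Hitting Set has no polynomial-time compression to $O(n^{q-\varepsilon})$ bits, into any language, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. ∎

## 7. Elimination distance

Let $\mathcal E(0,g)$ be the class of graphs in which every component has $\mathrm{vc}-\mathrm{lp}\le g$. For $\eta\ge1$, a graph is in $\mathcal E(\eta,g)$ if each of its components belongs to $\mathcal E(\eta-1,g)$ after deleting at most one vertex, called its *root*.

For fixed $\eta$ and $g$, membership can be tested and roots can be found in polynomial time, by recursion and (FPT). Deleting $j$ vertices from a graph in $\mathcal E(\eta,g)$ gives a graph in $\mathcal E(\eta,g+j)$.

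**Theorem 13.** Fix integers $\eta,g\ge0$. Given a set $A$ with $G-A\in\mathcal E(\eta,g)$, Vertex Cover has a deterministic kernel of size polynomial in $\ell=k-\nu(A)-\mathrm{vc}(G-A)$.

If $k\ge|A|+\mathrm{vc}(G-A)$, the answer is yes. Otherwise $\ell<|A|$. So the theorem implies the kernels of [HK, HKP] described in the introduction, but it does not need $A$ to be small.

*Proof.* We first show that on $\mathcal E(\eta,g)$, minimal blocking sets have bounded size and $\alpha$ is computable in polynomial time (cf. [HKP]). We use induction on $\eta$, for all $g$ at once. For both claims it suffices to consider connected graphs. The case $\eta=0$ follows from Lemma 4 and (FPT).

Let $C'=C-v\in\mathcal E(\eta-1,g)$. For $Y\subseteq V(C')$ put $\varphi(Y)=\min\{2,\alpha(C')-\alpha(C'-Y)\}$. Every $Y$ has a subset of bounded size with the same value of $\varphi$. Indeed, if $\varphi(Y)\ge1$, take a minimal blocking set $Y_1\subseteq Y$ of $C'$. If $\varphi(Y)=2$, add a minimal blocking set of $C'-Y_1$ inside $Y\setminus Y_1$. Both sets have bounded size by induction.

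We have $\alpha(C)\ge\alpha(C')$, $\alpha(C-Y-v)=\alpha(C'-Y)$, and

$$\alpha(C-Y)=\max\{\alpha(C'-Y),\,1+\alpha(C'-(Y\cup N(v)))\}.$$

So whether $Y$ is blocking in $C$, and whether $Y+v$ is, depends only on $\varphi(Y)$ and $\varphi(Y\cup N(v))$. Since $\varphi$ is monotone, a subset of $Y$ of bounded size preserves both values. This bounds the minimal blocking sets of $C$.

Also, $\alpha(C)$ equals $\alpha(C')$ if $N(v)$ is blocking in $C'$, and $\alpha(C')+1$ otherwise. This can be tested on subsets of bounded size, which completes the induction. In particular, minimal blocking sets can be listed in polynomial time.

Now let $\eta\ge1$. As before, we may assume $k<|G|$ and $\ell\ge0$. Apply (N2), and then Lemma 10 with $I_0=J(A)$, $K=A$ and $L=\ell$. This preserves $\ell$ and leaves $(\ell+2)^{O(1)}$ nontrivial components. Move their roots into $A$.

The value $\nu(A)$ does not decrease, and $\mathrm{vc}(G-A)$ decreases by at most the number of roots. So the new parameter is at most $(\ell+2)^{O(1)}$, and now $G-A\in\mathcal E(\eta-1,g)$.

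After $\eta$ such steps, we have $\lambda_{2g+1}(G,A)=\nu(A)+\mathrm{vc}(G-A)$, and Theorem 1 applies. In the output instance, take $A$ to be the whole vertex set. ∎

## Appendix: proof of Lemma 5

Consider a digraph $\Gamma$ with a list of vertex pairs. A *symmetric multicut* is a vertex set whose deletion leaves no listed pair inside a strong component. We first show that if one of size $y$ exists, then one of size $O(y\log^2(y+2))$ can be found in polynomial time. This is the known region-growing method [KPRT, ENRS].

For vertex weights $w\ge0$, let $d(s,t)$ be the least weight of a path from $s$ to $t$, counting both ends. Solve the linear program that minimizes the total weight subject to $d(s,t)+d(t,s)\ge1$ for all listed pairs. Shortest paths give a separation oracle, and the optimum is at most $y$.

Process vertex sets $U$ recursively, starting with $V(\Gamma)$, and measure distances in $\Gamma[U]$. Stop if no strong component of $\Gamma[U]$ contains a listed pair. Otherwise choose $s,t$ in one strong component with $d(s,t)\ge\frac12$. In particular, $w(U)\ge\frac12$.

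The sets $\{v:d(s,v)\le\frac15\}$ and $\{v:d(v,t)\le\frac15\}$ are disjoint. So one of them has weight at most $w(U)/2$. By symmetry under reversing all arcs, assume it is the first. Put

$$O_z=\{v:d(s,v)\le z\},\qquad \partial_z=\{v:d(s,v)-w(v)\le z<d(s,v)\},\qquad \Phi(z)=\int_0^z|\partial_\xi|\,d\xi.$$

Then $\Phi(z)\le w(O_z\cup\partial_z)\le y$. A shortest path from $s$ to $t$ meets $\partial_z$ for every $z\in[0,\frac12)$, so $\Phi(\frac1{10})\ge\frac1{10}$. Integrating $\Phi'/\Phi$ over $[\frac1{10},\frac15]$ shows that some $z$ in this interval satisfies

$$|\partial_z|\le10\ln(10y)\,w(O_z\cup\partial_z).$$

There are only $O(|U|)$ distinct pairs $(O_z,\partial_z)$, so we can choose the one with the best ratio. Delete $\partial_z$, and recurse on $O_z$ and on $U\setminus(O_z\cup\partial_z)$. No arc goes from the first set to the second, so the result is a symmetric multicut.

Charge $10\ln(10y)\,w(v)$ to each $v\in O_z\cup\partial_z$. Whenever a vertex is charged, it is deleted or the weight of its set at least halves. Sets of weight below $\frac12$ are not split. So each vertex is charged $O(\log(y+2))$ times, which proves the bound.

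Now let $H$ and $x$ be as in Lemma 5, and let $M$ be a maximum matching of $H$. Since independent sets can be matched into their complements, $|M|\ge\alpha(H)$. So $M$ misses $e\le x$ vertices. A maximum independent set meets all but at most $|M|-\alpha(H)+e=(x+e)/2\le x$ edges of $M$.

Define $\Gamma$ on the matched vertices. For each edge $uv\notin M$ between matched vertices, add the arcs $u\to M(v)$ and $v\to M(u)$, where $M(v)$ is the partner of $v$. List the edges of $M$ as the pairs.

For $M'\subseteq M$, choosing one end of every edge of $M'$ so that the chosen vertices are independent is a 2-SAT problem. Its implication graph is $\Gamma[V(M')]$. By [APT], it is solvable exactly when no strong component contains a listed pair, and a solution can then be found in polynomial time.

Hence $\Gamma$ has a symmetric multicut of size at most $2x$. Compute one of size $y'=O(x\log^2(x+2))$, discard the edges of $M$ that it meets, and solve the remaining 2-SAT problem. The resulting independent set $I$ has $|I|\ge|M|-y'$, so $|H|-2|I|\le x+2y'$. ∎
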